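\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Simultaneous linearization of commuting germs without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_N$ be commuting germs of holomorphic diffeomorphisms of $(\mathbb C,0)$, univalent on the unit disk, with rationally independent rotation numbers. Biswas used renormalization to show that they are simultaneously linearizable if a Brjuno-type function $\BB$ of the rotation numbers is finite, or if there are no periodic orbits and a smaller function $\BB'$ is finite, with Siegel disks containing disks of radii $Ce^{-2\pi\BB}$ and $Ce^{-2\pi\BB'}$ respectively. We give a short proof of both results, with better exponents, using only polynomial changes of coordinates and classical function theory. For $N=1$ this is an elementary proof of P\'erez-Marco's linearization theorem.

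\smallskip
\begin{center}
{\em AMS Subject Classification: 37F50}
\end{center}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f(z)=e^{2\pi i\alpha}z+O(z^2)$ be a holomorphic germ whose rotation number $\alpha$ is irrational. One calls $f$ linearizable if it becomes the rotation $z\mapsto e^{2\pi i\alpha}z$ in some holomorphic coordinate, and the largest domain on which this happens is its Siegel disk. Linearizability was proved by Siegel \cite{siegel} for Diophantine $\alpha$, and by Brjuno \cite{brjuno} whenever the denominators $q_n$ of the convergents of $\alpha$ satisfy
$$
\sum_n \frac{\log q_{n+1}}{q_n}<+\infty .
$$
Yoccoz \cite{yoccoz} gave a geometric proof by renormalization and showed that this condition cannot be weakened. Building on his construction, P\'erez-Marco \cite{perezmarco} proved that for germs with no periodic orbits near the origin the optimal condition is
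$$
\sum_n \frac{\log\log q_{n+1}}{q_n}<+\infty .
$$

\medskip

Commuting germs $f_1,\dots,f_N$ can be forced to be linearizable even if none of their rotation numbers is a Brjuno number. This goes back to Moser \cite{moser}, who worked with circle maps under a simultaneous Diophantine condition. Conditions of Brjuno type were studied by DeLatte \cite{delatte} and, in any dimension, by Raissy \cite{raissy}. Biswas \cite{biswas} introduced analogues $\BB(\alpha_1,\dots,\alpha_N)$ and $\BB'(\alpha_1,\dots,\alpha_N)$ of the two sums above, which we recall in the next section, and extended the theorems of Brjuno and P\'erez-Marco to commuting germs. We give a simpler proof of his two theorems, in the following form.

\begin{theorem}\label{thm1}
Suppose that the commuting germs $f_1,\dots,f_N$ are univalent on the unit disk $\bbD$ and have rationally independent rotation numbers $\alpha_1,\dots,\alpha_N\in(0,1)$. If $\BB=\BB(\alpha_1,\dots,\alpha_N)$ is finite, then the germs are simultaneously linearizable on a domain containing $\{|z|<Ce^{-2\BB}\}$, where $C>0$ is universal.
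\end{theorem}

A periodic orbit will mean a nonempty finite subset of $\bbD\setminus\{0\}$ which is permuted by each of $f_1,\dots,f_N$.

\begin{theorem}\label{thm2}
Suppose that the commuting germs $f_1,\dots,f_N$ are univalent on $\bbD$, have rationally independent rotation numbers $\alpha_1,\dots,\alpha_N\in(0,1)$, and have no periodic orbit. If $\BB'=\BB'(\alpha_1,\dots,\alpha_N)$ is finite, then the germs are simultaneously linearizable on a domain containing $\{|z|<Ce^{-4\BB'}\}$, where $C>0$ is universal.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{biswas} have $2\pi$ in place of $2$ and $4$. Since $\BB,\BB'\geq 0$, they follow from ours. The exponent natural to renormalization is $1$. In the appendix, which is not needed for the theorems above, we reach this exponent in Theorem \ref{thm1} and lower $4$ to $2$ in Theorem \ref{thm2}. We do not claim that the latter is optimal.

\medskip

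The idea is as follows. Suppose that the germs are linear up to order $q$ in some coordinate, and take an element $g$ of the group they generate with small rotation number $\beta$. For $k$ up to $1/(2\beta)$ the $k$th small divisor of $g$ is comparable to $k\beta$. So if the nonlinear part of $g$ is small compared to $\beta$, one linear estimate shows that the formal linearization, truncated at degree $1/(2\beta)$, is close to the identity. This polynomial linearizes all the germs up to that degree. To make the nonlinear part small enough we shrink the disk by a factor of about $\beta^{1/q}$. Without periodic orbits a factor of about $(\log(1/\beta))^{-2/q}$ suffices. These losses add up to multiples of $\BB$ and $\BB'$.

\medskip

The proof in \cite{biswas} rests on Yoccoz' uniformizing maps and their distortion estimates, and transports commuting families of maps through the tower of renormalizations. None of this is used here. Nor do we count small divisors, as majorant proofs such as \cite{raissy} must.

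Raising the order of linearization while shrinking the disk is classical \cite{russmann,brjuno}. Short proofs of Brjuno's theorem for one germ along these lines are due to Bernard \cite{bernard} and to Gaiv\~ao and Morgadinho \cite{gm}. The latter is the closest to ours, since it also uses $\ell^1$ norms and takes the orders from a continued fraction. These schemes invert the small divisors of the given germ and make no use of the absence of periodic orbits. Working with $g$ instead is what lets one argument prove both theorems. The elements $g$ we choose are those underlying the renormalizations of \cite{biswas}, and the idea of estimating the logarithm of the displacement of a map without fixed points is P\'erez-Marco's \cite{perezmarco}. We know of no earlier proof of his theorem which avoids renormalization.

\section{Brjuno-type functions}

Throughout, $C$ denotes positive universal constants, independent of $N$, and $\|x\|$ is the distance from $x$ to $\bbZ$. Rational independence means that $1,\alpha_1,\dots,\alpha_N$ are linearly independent over $\bbQ$. It ensures that the following algorithm from \cite{biswas} never stops.

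\medskip

For $w\in\{1,\dots,N\}$ put $\hat\alpha_w=1$, and $\hat\alpha_i=\alpha_i$ for $i\neq w$. Let $a_i$ be the integer nearest to $\hat\alpha_i/\alpha_w$, and set
$$
G(\alpha_1,\dots,\alpha_N,w)=(\tilde\alpha_1,\dots,\tilde\alpha_N),\qquad
\tilde\alpha_i=\frac{|a_i\alpha_w-\hat\alpha_i|}{\alpha_w}\in(0,1/2).
$$
A sequence $\overline w=(w(n))_{n\geq0}$ in $\{1,\dots,N\}$ determines vectors $\alpha^{(0)}=(\alpha_1,\dots,\alpha_N)$ and $\alpha^{(n+1)}=G(\alpha^{(n)},w(n))$. Write
$$
\theta_n=\alpha^{(n)}_{w(n)},\qquad \beta_{-1}=1,\qquad \beta_n=\theta_0\cdots\theta_n ,
$$
$$
\BB(\overline w)=\sum_{n\geq0}\beta_{n-1}\log\frac1{\theta_n},\qquad
\BB'(\overline w)=\sum_{n\geq0}\beta_{n-1}\log\log\frac e{\theta_n}.
$$
Then $\BB$ and $\BB'$ are the infima of these sums over all $\overline w$.\footnote{The factor $e$ appears in the introduction and in the proofs of \cite{biswas}, but is missing from the display in Section 2 there. It does not affect convergence. It is needed for the bound on the radius, since without it the term $n=0$ is not bounded below.}

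\medskip

Let $\Gamma=\bbZ+\bbZ\alpha_1+\dots+\bbZ\alpha_N$. We say that $\beta\in\Gamma$ has {\it length at most $L$} if $\beta=k_0+\sum_{j=1}^N k_j\alpha_j$ with integers satisfying $|k_1|+\dots+|k_N|\leq L$. All we need from the algorithm is the following.

\begin{lemma}\label{arith}
Let $L_n=3^{n+1}/\beta_{n-1}$ for $n\geq 0$. Then $\beta_{n-1}$ and $\beta_n$ belong to $\Gamma$ and have length at most $L_n$. Moreover $\sum_n\beta_{n-1}\log L_n\leq C$, and
$$
\sum_n\beta_{n-1}\log\frac1{\beta_n}\leq\BB(\overline w)+C,\qquad
\sum_n\beta_{n-1}\log\log\frac e{\beta_n}\leq\BB'(\overline w)+C.
$$
\end{lemma}

\noindent{\bf Proof:} We show by induction that $\beta_{n-1}$ and the numbers $\beta_{n-1}\alpha_i^{(n)}$, one of which is $\beta_n$, have length at most $L_n$. This is clear for $n=0$. At the next stage,
$$
\beta_n\alpha_i^{(n+1)}=|a_i\beta_n-\beta_{n-1}\hat\alpha_i^{(n)}|,\qquad 0\leq a_i\leq 1/\theta_n+1/2,
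$$
has length at most $(a_i+1)L_n\leq 3L_n/\theta_n=L_{n+1}$.

The first sum is bounded because $\beta_{n-1}\leq2^{1-n}$ and $x\log(1/x)\leq\sqrt x$. The other two bounds then follow from $1/\beta_n\leq L_n/\theta_n$ and
$$
\log(e/\beta_n)=\log(e/\theta_n)+\log(1/\beta_{n-1})\leq L_n\log(e/\theta_n).\quad\diamond
$$

\section{Approximate linearization of commuting germs}

Fix $f_1,\dots,f_N$ commuting and univalent on $\bbD$, and let $\bbD_r=\{|z|<r\}$. Let $f_{-j}$ be the inverse germ of $f_j$, and put $\lambda_j=f_j'(0)$ for $j=\pm1,\dots,\pm N$.

\subsection{Charts}

\begin{defn}
A chart of order $q\geq1$ is a univalent map $h:\bbD\to\bbD$ fixing $0$ such that the germs $g_j=h^{-1}\circ f_j\circ h$, $j=\pm1,\dots,\pm N$, extend holomorphically to $\bbD$ and satisfy
$$
|g_j(z)-\lambda_jz|\leq|z|^{q+1},\qquad z\in\bbD .
$$
We denote by $y_q$ the infimum of $\log(1/|h'(0)|)$ over all charts of order $q$.
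\end{defn}

By the Schwarz lemma it is enough that $g_j(z)-\lambda_jz$ be $O(z^{q+1})$ at the origin and bounded by $1$ on $\bbD$. The sequence $(y_q)$ is nondecreasing, and our aim is to bound it.

By Koebe's growth and one-quarter theorems, all the $f_j$ are defined and bounded by $1$ on $\bbD_{1/4}$. The Schwarz lemma gives $|f_j(z)-\lambda_jz|\leq20|z|^2$ there. Hence $z\mapsto z/20$ is a chart of order $1$, and $y_1\leq\log20$.

\medskip

From now on fix a chart $h$ of order $q$. Write
$$
\Delta_t=\{|z|^q<t\},\qquad |u|_t=\sum_k|u_k|\,t^{k/q}\quad\text{for } u=\sum_k u_kz^k .
$$
The norm $|\cdot|_t$ is submultiplicative. If $u=O(z^q)$ is holomorphic on $\Delta_s$ and $\Re u\leq A$ there, then Carath\'eodory's inequality states that $|u_k|s^{k/q}\leq2A$. Summing over $k\geq q$, and using $1-2^{-1/q}\geq1/(2q)$, we get
\begin{equation}\label{cara}
|u|_t\leq 4qA\,t/s\qquad\text{for } t\leq s/2 .
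\end{equation}

\subsection{Compositions}

A {\it word} of length $m$ is a composition of $m$ of the maps $g_j$.

\begin{lemma}\label{words}
Let $L\geq1$ and $s=1/(4qL)$. Every word $g$ of length at most $L$ is defined on $\Delta_s$, and there
$$
|g(z)|^q\leq2|z|^q,\qquad g(z)=g'(0)\,z\,(1+u(z)),\qquad |u(z)|\leq4L|z|^q<1 .
$$
\end{lemma}

\noindent{\bf Proof:} Let $t=|z|^q<s$. As long as the successive images $\zeta$ of $z$ satisfy $|\zeta|^q\leq2t$, the next map multiplies $\zeta$ by a factor $\lambda_j(1+\xi)$ with $|\xi|\leq2t$. After at most $L$ such steps, $|\zeta|^q\leq t(1+2t)^{qL}\leq te^{1/2}\leq2t$, so the condition persists. Finally $1+u(z)$ is the product of the factors $1+\xi$, so $|u(z)|\leq e^{2Lt}-1\leq4Lt$. $\diamond$

\medskip

Now let $\beta\in\Gamma$ have length at most $L$, where $L\geq1$, and put $\mu=e^{2\pi i\beta}$. There is a word of length at most $L$ of the form
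$$
g(z)=\mu z(1+u(z)).
$$
We keep this notation for the rest of the section. By Lemma \ref{words} and (\ref{cara}),
\begin{equation}\label{general}
|u|_t\leq16q^2L\,t\qquad\text{for } t\leq1/(8qL).
\end{equation}

\subsection{Absence of periodic orbits}

The next lemma is needed only for Theorem \ref{thm2}. When $N\geq2$, a fixed point of $g$ might be carried out of the domain by the other maps instead of lying on a periodic orbit. We exclude this possibility, which is not discussed in \cite{biswas}, by counting fixed points.

\begin{lemma}\label{noorbits}
Suppose that there is no periodic orbit and that $0<\beta\leq1/2$. Let $A=\log(e/\beta)$. Then $|u|_t\leq\beta/(16q)$ for $t=1/(2^{15}q^4LA^2)$.
\end{lemma}

\noindent{\bf Proof:} Let $s=1/(4qL)$ and $v(z)=g(z)/z-1=\mu-1+\mu u(z)$. We have $4\beta\leq|v(0)|\leq2\pi\beta$, and $|v|\leq3$ on $\Delta_s$, so
\begin{equation}\label{logv}
\log|v/v(0)|\leq A\quad\text{on }\Delta_s .
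\end{equation}
By Jensen's formula, the sum of $\log(s^{1/q}/|a|)$ over the zeros $a\in\Delta_s$ of $v$ is at most $A$. Hence the number $m$ of zeros in $\Delta_{s/4}$ is at most $qA$.

We claim that $v$ has no zero in $\Delta_{s'}$, where $s'=s/(8qA)$. Suppose that $z_0$ is one, and let $\kappa$ be a word of length at most $m$. Since $4q(L+m)s'\leq1$, Lemma \ref{words} applies on $\Delta_{s'}$ to $\kappa$, $g\circ\kappa$ and $\kappa\circ g$. The last two agree as germs, hence on $\Delta_{s'}$. So $\kappa(z_0)$ is a nonzero fixed point of $g$ in $\Delta_{2s'}\subset\Delta_{s/4}$, and is therefore one of the $m$ zeros.

Let $\OO_i$ be the set of images of $z_0$ under words of length at most $i$. The $m+1$ nonempty sets $\OO_0\subset\dots\subset\OO_m$ have at most $m$ elements, so $\OO_i=\OO_{i+1}$ for some $i<m$. Thus every $g_j$ maps $\OO_i$ into itself. The maps $f_1,\dots,f_N$ are injective and satisfy $f_j\circ h=h\circ g_j$ on $\Delta_s$, so they permute $h(\OO_i)$. This is a periodic orbit, and the contradiction proves the claim.

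It follows that $\psi=\log(v/v(0))$ is holomorphic on $\Delta_{s'}$, with $\psi=O(z^q)$. By (\ref{logv}) and (\ref{cara}), $|\psi|_t\leq4qAt/s'=1/(256q)$. Since $\mu u=v(0)(e^\psi-1)$, we get $|u|_t\leq2\pi\beta\cdot2|\psi|_t\leq\beta/(16q)$. $\diamond$

\subsection{Raising the order}

\begin{lemma}\label{raise}
Let $Q\geq2$ be an integer and $\omega>0$ be such that
\begin{equation}\label{omega}
\|k\beta\|\geq k\omega\qquad\text{for }1\leq k<Q .
\end{equation}
If $0<t\leq1/(8q)$ and $|u|_t\leq\omega/(16q)$, then there is a chart $\tilde h$ of order $Q$ with $|\tilde h'(0)|^q\geq\frac t2|h'(0)|^q$.
\end{lemma}

\noindent{\bf Proof:} Put $\delta=1/(8q)$ and replace $h(z)$ by $h(t^{1/q}z)$. This multiplies $|h'(0)|^q$ by $t$, and we now have $|g_j(z)-\lambda_jz|\leq\delta$ on $\bbD$ and $\epsilon:=|u|_1\leq\delta\omega/2$.

As $\lambda_1$ is not a root of unity, there is a formal series $\Phi=\sum_{k\geq1}c_kz^k$ with $c_1=1$ and $\Phi\circ g_1=\lambda_1\Phi$. Each $\Phi\circ g_j\circ\Phi^{-1}$ commutes with $z\mapsto\lambda_1z$, and so is linear. In particular $\Phi\circ g=\mu\Phi$, that is,
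$$
\sum_{k\geq1}c_k(\mu-\mu^k)z^k=\sum_{k\geq1}c_k\mu^kz^k\left((1+u)^k-1\right).
$$
For $2\leq k\leq Q$ we have $|\mu-\mu^k|\geq4\|(k-1)\beta\|\geq2k\omega$. Also $Q\epsilon\leq2(Q-1)\omega\leq1$, so $|(1+u)^k-1|_1\leq(1+\epsilon)^k-1\leq2k\epsilon$ for $k\leq Q$. Adding the moduli of the coefficients of degree at most $Q$ on each side gives
$$
2\omega S\leq2\epsilon(1+S),\qquad\text{where } S=\sum_{k=2}^Qk|c_k| .
$$
Hence $S\leq\delta$.

The polynomial $\phi=\sum_{k\leq Q}c_kz^k$ therefore satisfies $|\phi'-1|\leq\delta$ and $|\phi(z)-z|\leq\delta$ on $\overline{\bbD}$. It is univalent on $\bbD$, and $\phi(\bbD)\supset\bbD_{1-\delta}$ by Rouch\'e's theorem. Let $\rho=1-2\delta$. For $|z|<\rho$, the point $\zeta=\phi^{-1}(z)$ lies in $\bbD_{1-\delta}$, so $g_j(\zeta)\in\bbD$ and
$$
|\phi\circ g_j\circ\phi^{-1}(z)-\lambda_jz|\leq3\delta\leq\rho .
$$
The left side is $O(|z|^{Q+1})$, because $\phi$ agrees with $\Phi$ up to degree $Q$. Thus $\tilde h(z)=h(\phi^{-1}(\rho z))$ is a chart of order $Q$. Finally $\rho^q\geq1-2q\delta\geq1/2$. $\diamond$

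\medskip

To treat the two theorems together, set
$$
\ell(\beta)=\begin{cases}\log(1/\beta)&\text{in the setting of Theorem \ref{thm1},}\\[2pt]
2\log\log(e/\beta)&\text{in the setting of Theorem \ref{thm2}.}\end{cases}
$$

\begin{prop}\label{step}
Let $\beta\in\Gamma\cap(0,1)$ have length at most $L$, and let $q\geq1$.
\begin{enumerate}
\item If $Q\geq2$ and $\omega>0$ satisfy {\rm(\ref{omega})}, then $y_Q\leq y_q+\frac1q\log(2^9q^3L/\omega)$.
\item If $Q=\lceil1/(2\beta)\rceil$, then $y_Q\leq y_q+\frac1q\left(\ell(\beta)+\log(2^{16}q^4L)\right)$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:} For (1), apply (\ref{general}) and Lemma \ref{raise} to any chart of order $q$, with $t=\omega/(2^8q^3L)$.

In (2) there is nothing to prove if $Q=1$. Otherwise $\beta<1/2$, and (\ref{omega}) holds with $\omega=\beta$. In the setting of Theorem \ref{thm1} use (1). In the setting of Theorem \ref{thm2} use Lemmas \ref{noorbits} and \ref{raise}. $\diamond$

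\section{Linearization of commuting germs}

\begin{lemma}\label{limit}
If $y_q\leq y<+\infty$ for all $q$, then $f_1,\dots,f_N$ are simultaneously linearizable on a domain containing the disk of radius $e^{-y}/4$ about $0$.
\end{lemma}

\noindent{\bf Proof:} Choose charts $h_q$ of order $q$ with $|h_q'(0)|\geq e^{-y-1/q}$. By the theorems of Montel and Hurwitz, a subsequence converges locally uniformly to a univalent map $h:\bbD\to\bbD$ with $|h'(0)|\geq e^{-y}$. For $1\leq j\leq N$ and $z\in\bbD_{1/2}$ we have $f_j(h_q(z))=h_q(\lambda_jz+\xi)$ with $|\xi|\leq2^{-q-1}$. In the limit $f_j(h(z))=h(\lambda_jz)$ on $\bbD_{1/2}$, hence on $\bbD$. By the one-quarter theorem, $h(\bbD)$ contains the stated disk. $\diamond$

\medskip

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}:} Fix $\overline w$ and put $q_n=\lceil1/(2\beta_{n-1})\rceil$. Then $q_0=1$, $q_n\to\infty$, $1/q_n\leq2\beta_{n-1}$ and $q_n\leq L_n$. Proposition \ref{step}(2), applied with $\beta=\beta_n$, $L=L_n$ and $q=q_n$, gives
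\begin{equation}\label{recursion}
y_{q_{n+1}}\leq y_{q_n}+2\beta_{n-1}\ell(\beta_n)+C\beta_{n-1}\log L_n .
\end{equation}
Sum over $n$, using $y_1\leq\log20$ and Lemma \ref{arith}, and take the infimum over $\overline w$. This gives $\sup_qy_q\leq2\BB+C$ in the setting of Theorem \ref{thm1}, and $\sup_qy_q\leq4\BB'+C$ in that of Theorem \ref{thm2}. Both theorems now follow from Lemma \ref{limit}. $\diamond$

\section{Appendix}

We record two further consequences of Proposition \ref{step}. The first sharpens the radii.

\begin{prop}
Theorems \ref{thm1} and \ref{thm2} hold with the radii $Ce^{-\BB}$ and $Ce^{-2\BB'}$ respectively.
\end{prop}

\noindent{\bf Proof:} Let $E_n=\beta_{n-1}\log L_n$. It suffices to prove (\ref{recursion}) without the factor $2$. For $n=0$ this is Proposition \ref{step}(2) with $q=1$.

For $n\geq1$ write $\beta=\beta_{n-1}$, $p=\lfloor1/\beta\rfloor$ and $\eta=1-p\beta\in(0,\beta)$. Then $1/p\leq2\beta$ and $p+1\leq L_n$. Also $\|k\beta\|\geq\beta$ for $1\leq k<p$, and $\|p\beta\|=\eta$. Proposition \ref{step}(1), with $\omega=\beta/p$ and then with $\omega=\eta/p$, gives
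$$
y_p\leq y_{q_n}+CE_n,\qquad y_{p+1}\leq y_p+\frac1p\log\frac1\eta+CE_n ,
$$
the first inequality being trivial if $p=1$. Applying Proposition \ref{step}(2) to $\beta_n$, with $q=p$ and with $q=p+1$, we obtain
\begin{align*}
y_{q_{n+1}}&\leq y_{q_n}+\frac{\ell(\beta_n)}{p}+CE_n,\\
y_{q_{n+1}}&\leq y_{q_n}+\frac{\ell(\beta_n)}{p+1}+\frac1p\log\frac1\eta+CE_n .
\end{align*}
Average these with weights $1-\sigma$ and $\sigma$, where $\sigma=(p+1)\eta\in(0,1)$. The coefficient of $\ell(\beta_n)$ becomes $(1-\eta)/p=\beta_{n-1}$. The extra term is
$$
\frac\sigma p\log\frac1\eta\leq2\eta\log\frac e\eta\leq2\beta\log\frac e\beta\leq2E_n.\quad\diamond
$$

\medskip

The second is Moser's theorem for germs, which needs no Gauss map.

\begin{prop}
If $\max_j\|k\alpha_j\|\geq ck^{-\tau}$ for some $c,\tau>0$ and all $k\geq1$, then $f_1,\dots,f_N$ are simultaneously linearizable.
\end{prop}

\noindent{\bf Proof:} Given $q$, Dirichlet's theorem provides $1\leq k\leq(4q)^N$ such that $\beta=\max_j\|k\alpha_j\|\leq1/(4q)$. This $\beta$ belongs to $\Gamma$, has length at most $k$, and satisfies $\beta\geq c(4q)^{-N\tau}$. By Proposition \ref{step}(2), $y_{2q}\leq y_q+K\log(2q)/q$, with $K$ depending only on $N,c,\tau$. Sum over $q=2^n$ and apply Lemma \ref{limit}. $\diamond$

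\end{document}
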